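\documentclass[12pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[round,authoryear]{natbib}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{exam*}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title{\Large\bfseries Quantization without High Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An encoder describes a random vector in $\R^n$ by a discrete message, whose entropy cannot fall below Shannon's rate-distortion function. We ask how far above this benchmark the best quantizer can be under squared error, over all sources and all distortion levels. The best published guarantee that is uniform in both is linear in $n$. We show that the worst-case loss is $\log(n/2)-\gamma+o(1)$ nats, where $\gamma$ is Euler's constant, and we construct sources that attain it. For log-concave sources the worst case is only half as large: the loss never exceeds $\frac12\log\bigl(2\pi e(n+\pi^2/6)\bigr)-\gamma$, which is within $0.85+o(1)$ nat of the best possible bound.
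\end{abstract}

\section{Introduction}

A lossy compressor replaces its input by one of countably many reproductions and transmits the label. Shannon's rate-distortion function gives a lower bound on the average length of that label. The bound is approached when many independent inputs are encoded together. An encoder that must handle a single vector generally pays more, and the excess determines how much the bound says about any actual system.

This excess is best understood at high resolution, where the source density is nearly flat across each quantization cell. Many sources are far from that regime. Consider a vector of features that is to be stored with a few bits per coordinate. Its coordinates may be strongly dependent, and its distribution may mix tight clusters with diffuse regions. A designer would like a guarantee that holds whatever the distribution and the required accuracy turn out to be.

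We study the best such guarantee under squared error. The loss of a source at a given distortion is the entropy of its optimal quantizer minus its rate-distortion function. We seek the largest loss that can occur in dimension $n$. The question goes back to \citet{ziv} and \citet{zf}, whose dithered quantizers give a bound of between $0.5$ and $0.755$ bit \emph{per coordinate}. High-resolution theory shows that a total loss of about $\frac12\log n$ is unavoidable. To our knowledge, these are still the best published bounds on the order of growth.

We determine the worst-case loss up to a vanishing error. It equals $\log(n/2)-\gamma+o(1)$ nats, or about $\log_2 n-1.83$ bits. The upper bound is explicit in every dimension. At $n=1024$ it is below $11$ bits, whereas the dithering bound exceeds $512$ bits.

The proof first solves a relaxed problem, in which the encoder may use any noisy channel, and then implements the optimal channel with a random codebook. Some inputs force the encoder to search deeper into the codebook than others. Mutual information pays for the average logarithm of this depth. The remaining cost is the uncertainty about the logarithm of the depth once the reproduction is known. We show that Euclidean geometry confines this quantity to a window of length $n/2$, however large the rate. The cost is therefore at most that of a uniform distribution on the window.

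The same reasoning identifies a least favorable source. Its building block mixes a cloud of atoms with a continuous distribution, so that the same reproduction points serve both. The block's distortion is either zero or large, with equal probabilities. Independent blocks whose dimensions double in turn then act as binary digits, and their total distortion fills the window uniformly. A covering inequality for balls shows that no codebook for this source does asymptotically better than a random one.

Two extensions show that convexity halves the worst case. If the source is log-concave, the window shrinks to order $\sqrt n$. The loss at every distortion level is then at most a constant above its high-resolution value, with no independence or smoothness assumption. The same bound holds for distortion measures that interact linearly with the source, including Bregman divergences.

\paragraph{Related Literature.} The high-resolution theory of entropy-coded quantization begins with \citet{gp} and \citet{zador}. \citet{gn} survey it, and \citet{kv} prove a general converse. These results fix a source and let the distortion vanish. Redundancy results such as \citet{zyw} instead fix a memoryless source and let the block length grow. Our source and distortion level may both depend on the dimension, and this doubles the coefficient of $\log n$.

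A second literature bounds the loss in terms of the rate. \citet{pr}, \citet{leg}, and \citet{kostina} obtain bounds of the form $\log(R+1)+O(1)$. For exact channel simulation, \citet{bg} show that the logarithm is needed, and \citet{li} finds the optimal additive constant. \citet{fhal} characterize the optimal quantizer rate within a constant through a new variational problem. We take the coding step from this literature (Lemma~\ref{lem:code}), together with the lesson that hard examples spread the information density over many levels. Our contribution is to find how much spread Euclidean space permits and to realize it against all quantizers, including those that simulate no prescribed channel.

Our converse uses a Gaussian inequality for intersections of half-spaces (Lemma~\ref{lem:half}). It is an asymptotic relative, with unequal thresholds, of the comparisons proved by \citet{mula,mulb} in resolving the weak simplex conjecture. The use of a centered, exponentially tilted, truncated Gaussian comes from that work. The partial covering question to which we apply it goes back to \citet{efr}.

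For log-concave sources, \citet{mk} compare the rate-distortion function with the Shannon lower bound. We compare it with actual quantizers. Our variance estimate is a conditional counterpart of the varentropy bound for log-concave densities; see \citet{fmw}.

\paragraph{Organization.} Section~\ref{sec:model} defines the problem, and Section~\ref{sec:bench} reviews the existing bounds. Section~\ref{sec:main} presents the main theorem and the steps of its proof. Section~\ref{sec:ext} treats log-concave sources and other distortion measures, and Section~\ref{sec:conc} lists what remains open. All proofs are in the Appendix.

\section{Model}\label{sec:model}

\paragraph{Environment.} A \emph{source} is a random vector $X\in\R^n$ whose coordinatewise integer part has finite entropy, $H(\lfloor X\rfloor)<\infty$. Without this condition the rate-distortion function is infinite \citep{koch}. Reproducing $x$ by $y$ causes distortion $|x-y|^2$. The rate-distortion function is
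\[
R_X(D)=\inf\bigl\{I(X;Y):\E|X-Y|^2\le D\bigr\},\qquad D>0.
\]
Logarithms are natural. Throughout, $K(x)=e^{-|x|^2/2}$, $G$ is a standard Gaussian vector, and $\xi$ is a unit exponential variable independent of everything else. Recall that $\E\log\xi=-\gamma$ and $\Var\log\xi=\pi^2/6$.

\paragraph{Quantization.} A \emph{quantizer} is a measurable map $f:\R^n\to\R^n$ with countable range. A \emph{random quantizer} $f_Z$ is selected by a variable $Z$ that is independent of $X$ and known at both ends. The optimal quantizer rate is
\[
\widehat R_X(D)=\inf\bigl\{H(f_Z(X)\mid Z):\E|X-f_Z(X)|^2\le D\bigr\}.
\]
Randomization here amounts to time-sharing. The function $\widehat R_X$ is finite, convex, and nonincreasing, and $\widehat R_X\ge R_X$.

\paragraph{Worst-Case Loss.} The object of interest is
\[
\cL_n=\sup_{X}\ \sup_{D>0}\ \bigl[\widehat R_X(D)-R_X(D)\bigr].
\]
We write $\cL_n^{\rm lc}$ for the same supremum over sources with a log-concave density. It is convenient to put a price on distortion. Define
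\[
Q(X)=\inf_f\Bigl\{H(f(X))+\tfrac12\E|X-f(X)|^2\Bigr\},\qquad
J(X)=\inf_Y\Bigl\{I(X;Y)+\tfrac12\E|X-Y|^2\Bigr\},
\]
where $f$ ranges over deterministic quantizers.

\begin{lem}[Fixed price]\label{lem:price}
$\cL_n$ is the supremum of $Q(X)-J(X)$ over bounded sources, and $\cL_n^{\rm lc}$ is its supremum over bounded log-concave sources.
\end{lem}

\section{Existing Bounds and Their Limitation}\label{sec:bench}

The high-resolution converse of \citet{kv} and the lattice bound of \citet{zf} give
\[
\tfrac12\log(\pi n)-1-o(1)\ \le\ \cL_n\ \le\ \tfrac n2\log(4\pi e\,\mathsf G_n),
\]
where $\mathsf G_n\in(1/(2\pi e),1/12]$ is the least normalized second moment of an $n$-dimensional lattice. The right side exceeds $n/2$ bits. The alternative bound $\log(R_X(D)+1)+O(1)$ is better at moderate rates but does not bound $\cL_n$.

\begin{exam*}
Let $X$ be standard Gaussian. At $D=n$, the constant quantizer is optimal and the loss is zero, yet the lattice bound allows more than $n/2$ bits. As $D\to0$, the rate $\frac n2\log(n/D)$ diverges and so does the rate-based bound, although the loss stays bounded.
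\end{exam*}

The lattice bound uses one geometry for all sources, while the rate-based bound uses no geometry. A sharp answer requires a codebook that is adapted to the source and an analysis that exploits squared error.

\section{The Worst-Case Loss}\label{sec:main}

\begin{thm}\label{thm:main}
As $n\to\infty$,
\[
\cL_n=\log\frac n2-\gamma+o(1).
\]
Moreover, $\cL_n\le\log(n/2)-\gamma+11n^{-1/4}$ for every $n\ge1$.
\end{thm}

The two terms have different origins. The term $\log(n/2)$ is the entropy of a uniform distribution on a window of length $n/2$. The term $-\gamma$ is the expected logarithm of the first arrival time of a Poisson process, and it reflects the way codewords compete for an input.

We obtain the upper bound by describing the optimal channel and then implementing it. We obtain the lower bound from a source for which neither step can be improved.

\subsection{The Optimal Channel}

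For a probability measure $q$ on $\R^n$, let $u_q(x)=\int K(x-y)\,q(dy)$. The Gibbs variational principle gives the standard formula
\begin{equation}\label{eq:dual}
J(X)=\inf_q\E\bigl[-\log u_q(X)\bigr].
\end{equation}
The next lemma records the familiar optimality conditions \citep{csiszar}. We write $\iota=\log\frac{dP_{XY}}{d(P_X\otimes P_Y)}$ for the information density.

\begin{lem}[Optimal channel]\label{lem:kkt}
If $X$ is bounded, some compactly supported $q$ attains~\eqref{eq:dual}. Put $u=u_q$, $\psi=-\log u$, and $\mu=P_X/u$. Then
\begin{equation}\label{eq:kkt}
\int K(x-y)\,\mu(dx)\le1\quad\text{for all }y\in\R^n,
\end{equation}
with equality $q$-almost everywhere. The joint law $\mu(dx)K(x-y)q(dy)$ has marginals $P_X$ and $q$, attains $J(X)$, and has $\iota(x,y)=\psi(x)-|x-y|^2/2$.
\end{lem}

The information density can be arbitrarily large and dispersed. The key step is to measure it against $\psi$ evaluated \emph{at the reproduction}. Define
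\[
\Delta=\psi(Y)-\iota(X,Y).
\]

\begin{prop}[Window]\label{prop:window}
For every bounded source, the optimal channel satisfies
\[
\E\dist\bigl(\Delta,[0,n/2]\bigr)\le5\sqrt n.
\]
\end{prop}

Three facts locate the window. First, \eqref{eq:kkt} makes the error $X-Y$ subgaussian, so $|X-Y|^2/2$ rarely exceeds $n/2$ by much; the corresponding covariance condition appears in \citet{rose}. Second, $K$ is positive definite, which prevents $\psi(Y)$ from being much larger than $\psi(X)$. These two facts give the upper endpoint. Third, $\iota$ is concave in $x$, which gives the lower endpoint.

\subsection{Implementation by a Random Quantizer}

The following bound is due to \citet{li}, who analyzes the Poisson construction of \citet{leg}. We state it in cross-entropy form and include a short proof.

\begin{lem}[Implementation]\label{lem:code}
Let $Y$ take values in a standard Borel space, with $I(X;Y)<\infty$, and let $w(\cdot\mid y)$ be a conditional probability density on $\R$. There is a random quantizer such that $(X,f_Z(X))$ has the law of $(X,Y)$ and
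\[
H(f_Z(X)\mid Z)\le I(X;Y)-\gamma+\E\bigl[-\log w\bigl(\iota(X,Y)+\log\xi\mid Y\bigr)\bigr].
\]
\end{lem}

Taking $w(\cdot\mid y)$ nearly uniform on $[\psi(y)-n/2,\psi(y)]$ gives the upper bound in Theorem~\ref{thm:main}. If the source does not fill this window evenly, a different $w$ does better. This restricts every least favorable sequence.

\begin{prop}[Necessity]\label{prop:nec}
Suppose that bounded sources $X_n\in\R^n$ satisfy $Q(X_n)-J(X_n)=\log(n/2)-\gamma+o(1)$. Then, under their optimal channels, $2\Delta/n$ converges in law to the uniform distribution on $[0,1]$.
\end{prop}

\subsection{A Least Favorable Source}

The converse compares the cost of a quantizer with a benchmark function $b(x)$. For a dimension $d$, let $V_d$ be uniform on $[0,M]^d$ with $M=d^4$, and put
\[
b_0=\log\frac{M^d}{(2\pi)^{d/2}},\qquad
g_d(a)=\frac{a^{d/2}e^{-a}}{\Gamma(d/2+1)}\mathbf 1_{\{a>0\}}.
\]

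\begin{lem}[Converse]\label{lem:conv}
Let $X=(V_d,X')$, where $X'$ is a bounded source independent of $V_d$. Let $b$ be a bounded measurable function and let $0<\Lambda\le d^2$. Suppose that, for every $y$ and every $a\in\R$, the measure $m_y(dx)=K(x-y)e^{b(x)}P_{X'}(dx)$ has mass at most $2$ and satisfies
\begin{equation}\label{eq:flat}
\int g_d\bigl(a+b(x)-\tfrac12|x-y|^2\bigr)\,m_y(dx)\le\frac1\Lambda.
\end{equation}
Then
\[
Q(X)\ge b_0+\E b(X')+\log\Lambda-\gamma-o(1),
\]
where the error depends only on $d$ and vanishes as $d\to\infty$. In addition, $J(V_d)\le b_0+o(1)$.
\end{lem}

Condition~\eqref{eq:flat} says that no reproduction point finds much source mass at any one level of cost. A channel benefits from all levels at once. A codeword essentially benefits from only one, since most of its cell lies near the boundary. To spread the mass over many levels, we use the following blocks.

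\begin{lem}[Two-level blocks]\label{lem:block}
For all sufficiently large $d$ and every $\theta\in[d^{-8},1]$, there are a bounded source $X\in\R^d$, a finite set $S$, and a number $\nu$ with the following properties. Let $b=\nu$ on $S$ and $b=\nu-\log\theta$ elsewhere. Then:
\begin{enumerate}[label=(\roman*)]
\item $J(X)\le\E b(X)+8/d$;
\item $e^bP_X\le\frac12e^{2/d}\bigl(\sum_{s\in S}\delta_s+(2\pi)^{-d/2}\,\mathrm{Leb}\bigr)$ as measures;
\item for every $y\in\R^d$, if $s(y)$ is a point of $S$ nearest to $y$, then $\sum_{s\in S\setminus\{s(y)\}}K(s-y)\le2\theta$.
\end{enumerate}
\end{lem}

Seen from any reproduction point, such a block consists of at most one significant atom, at a level near $0$, and a Gaussian cloud, at a level near $d/2$. Each has weight at most about one half. With independent blocks of dimensions $m,2m,4m,\ldots$, the levels add up to the multiples of $m/2$ below about $n/2$, each with the same weight. The cube $V_d$ smooths this grid, and \eqref{eq:flat} holds with $\Lambda=(1-o(1))n/2$.

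\section{Extensions}\label{sec:ext}

The least favorable source is highly irregular. We now ask what the loss is when the source has a convex structure, first under squared error and then more generally.

\subsection{Log-Concave Sources}

Log-concave sources include Gaussian vectors with any nonsingular covariance and uniform distributions on convex bodies.

\begin{thm}\label{thm:lc}
For every $n\ge1$,
\[
\cL_n^{\rm lc}\le\tfrac12\log\bigl(2\pi e(n+\pi^2/6)\bigr)-\gamma.
\]
As $n\to\infty$, $\cL_n^{\rm lc}\ge\frac12\log(\pi n)-\gamma-o(1)$.
\end{thm}

The two bounds differ by $\frac12\log(2e)+o(1)$, and $\frac12\log(2e)<0.85$. The lower bound comes from a cube at high resolution. Thus no log-concave source, at any resolution, loses much more than the cube does. The upper bound rests on the following estimate.

\begin{lem}[Conditional variance]\label{lem:var}
Let $X\in\R^n$ have a log-concave density with bounded support. Let
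\[
P_{Y|X=x}(dy)=e^{\ip{x}{a(y)}-A(x)}\,\omega(dy),
\]
where $\omega$ is a probability measure on a standard Borel space $\cY$ and $a:\cY\to\R^n$ is bounded and measurable. Then $\E\Var\bigl(\iota(X,Y)\mid Y\bigr)\le n$.
\end{lem}

The gradient of $\iota$ in $x$ is the score of the channel, and its curvature is the covariance of that score. The Brascamp--Lieb inequality measures the first against the second, so the scale of the channel cancels and only the dimension remains.

\subsection{Other Distortion Measures}

Lemma~\ref{lem:var} does not use Euclidean distance. Let reproductions lie in a standard Borel space $\cY$, and let the distortion be
\[
c(x,y)=c_1(x)+c_2(y)-\ip{x}{a(y)},
\]
where $c_1$, $c_2$, and $a$ are bounded and measurable. This covers the Bregman divergence of any continuously differentiable convex function on a compact convex set. It also covers any decision problem with bounded payoffs that are affine in the state. Define $R_X$ and $\widehat R_X$ with $c$ in place of squared error.

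\begin{prop}[Linear interaction]\label{prop:affine}
If $X$ has a log-concave density with bounded support, then for every $D>\E\inf_yc(X,y)$,
\[
\widehat R_X(D)-R_X(D)\le\tfrac12\log\bigl(2\pi e(n+\pi^2/6)\bigr)-\gamma.
\]
\end{prop}

\section{Conclusion}\label{sec:conc}

Under squared error, the rate-distortion function predicts the entropy of the best quantizer to within $\log(n/2)-\gamma+o(1)$ nats, for every source and distortion level, and this guarantee cannot be improved. The worst case arises only when the information density is spread evenly over the widest window that the geometry allows. Log-concavity rules this out and halves the loss.

We do not determine $\cL_n$ exactly in any fixed dimension, and the additive constant in $\cL_n^{\rm lc}$ is located only within $0.85$ nat. Our quantizers depend on the source, and we make no claim that they can be computed efficiently.

\appendix

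\section{Appendix: Details of the Upper Bound}

\subsection{Reductions}

\begin{proof}[Proof of Lemma~\ref{lem:price}]
We have $Q(X)=\inf_D[\widehat R_X(D)+D/2]$ and $J(X)=\inf_D[R_X(D)+D/2]$. Hence $Q(X)-J(X)\le\cL_n$.

Conversely, suppose that $Q-J\le\ell$ for all bounded sources; note that $\ell\ge0$. Take any source $X$. Let $A=\{|X|\le r\}$, and let $X_A$ have the law of $X$ given $A$. Since $-\log u_q\ge0$, formula~\eqref{eq:dual} gives $J(X)\ge\Pr(A)J(X_A)$. Now use a quantizer for $X_A$ on $A$ and the map $\lfloor\cdot\rfloor$ off $A$. If $p$ is the mass function of $\lfloor X\rfloor$, this gives
\[
Q(X)\le\Pr(A)Q(X_A)+H(\mathbf 1_A)+\E\bigl[\bigl(n/2-\log p(\lfloor X\rfloor)\bigr)\mathbf 1_{A^c}\bigr].
\]
The last two terms vanish as $r\to\infty$, so $Q(X)-J(X)\le\ell$.

Applying this to $\sqrt{2\lambda}\,X$ shows that, for every $\lambda>0$ and $D_0>0$,
\begin{equation}\label{eq:lag}
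\inf_D\bigl[\widehat R_X(D)+\lambda D\bigr]\le R_X(D_0)+\lambda D_0+\ell.
\end{equation}
Letting $\lambda\downarrow0$ extends \eqref{eq:lag} to $\lambda=0$. Choose $-\lambda$ to be a subgradient of $\widehat R_X$ at $D_0$. The infimum is then attained at $D_0$, so $\widehat R_X(D_0)\le R_X(D_0)+\ell$. Scaling and conditioning on a ball preserve log-concavity, so the same argument applies to $\cL_n^{\rm lc}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kkt}]
Let $C$ be a closed ball containing the support of $X$. Projecting $q$ onto $C$ weakly raises $u_q$ on $C$. The objective in~\eqref{eq:dual} is weakly continuous on the compact set of probability measures on $C$, so a minimizer exists. Differentiating along $(1-\varepsilon)q+\varepsilon\delta_y$ at $\varepsilon=0$ gives~\eqref{eq:kkt}. The left side of~\eqref{eq:kkt} has $q$-integral one, so equality holds $q$-almost everywhere. This identifies the marginals and $\iota$. Finally, $I(X;Y)+\frac12\E|X-Y|^2=\E\psi(X)=J(X)$.
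\end{proof}

\subsection{The window}

\begin{proof}[Proof of Proposition~\ref{prop:window}]
Write $W=X-Y$, so that $\Delta=|W|^2/2+\psi(Y)-\psi(X)$.

We first bound the error. Given $Y=y$, the law of $X$ is $K(x-y)\mu(dx)$. By~\eqref{eq:kkt}, for every $v\in\R^n$,
\begin{equation}\label{eq:subg}
\E\bigl[e^{\ip vW}\mid Y=y\bigr]=e^{|v|^2/2}\int K(x-y-v)\,\mu(dx)\le e^{|v|^2/2}.
\end{equation}
Averaging over $v=\sqrt s\,G$ gives $\E e^{s|W|^2/2}\le(1-s)^{-n/2}\le e^{n(s+s^2)/2}$ for $0<s\le1/2$. Since $z_+\le e^{sz}/(es)$, the choice $s=1/(2\sqrt n)$ yields
\[
\E\bigl(|W|^2/2-n/2\bigr)_+\le2e^{-7/8}\sqrt n\le\sqrt n.
\]

Next we compare $\psi(Y)$ with $\psi(X)$. The form $[\alpha,\beta]=\iint K(x-y)\,\alpha(dx)\beta(dy)$ on finite signed measures is positive semidefinite, because $K$ has a positive Fourier transform. Let $\alpha=u^{1/2}\mu$ and $\beta=u^{-1/2}q$. By the inequality $\sqrt{st}\le(s+t)/2$ and symmetry,
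\[
[\alpha,\alpha]\le\iint u(x)K(x-x')\,\mu(dx')\mu(dx)\le\int u\,d\mu=1,
\]
where the second step uses~\eqref{eq:kkt}. In the same way,
\[
[\beta,\beta]\le\iint\frac{K(y-y')}{u(y)}\,q(dy')q(dy)=1.
\]
The Cauchy--Schwarz inequality gives $\E e^{(\psi(Y)-\psi(X))/2}=[\alpha,\beta]\le1$. Hence $\E(\psi(Y)-\psi(X))_+\le2/e<1$, and so
\begin{equation}\label{eq:top}
\E(\Delta-n/2)_+\le\sqrt n+1.
\end{equation}

For the lower endpoint, observe that $\psi(x)-|x|^2/2=-\log\int e^{\ip xy-|y|^2/2}q(dy)$ is concave. Its tangent inequality at $Y$ reads $-\Delta\le\ip{\nabla\psi(Y)}{W}$. Expanding~\eqref{eq:subg} at $v=0$ gives $\E[\ip vW^2\mid Y]\le|v|^2$. Therefore
\[
\E(-\Delta)_+\le\bigl(\E|\nabla\psi(Y)|^2\bigr)^{1/2}.
\]
Given $Y=y$, draw $Y'$ from $K(y-y')q(dy')/u(y)$. Then $\nabla\psi(Y)=\E[Y-Y'\mid Y]$, and Jensen's inequality gives
\[
\E|\nabla\psi(Y)|^2\le4\log\E e^{|Y-Y'|^2/4}=4\log\iint e^{-|y-y'|^2/4}\,\frac{q(dy)}{u(y)}\,q(dy').
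\]
On any unit cube $B$ we have $u\ge e^{-n/2}q(B)$, so $\int_Bu^{-1}dq\le e^{n/2}$. Fix $y'$ and tile $\R^n$ by unit cubes with a vertex at $y'$. The integral over $y$ is at most
\[
e^{n/2}\Bigl(2\sum_{j\ge0}e^{-j^2/4}\Bigr)^n\le e^{n/2}(2+2\sqrt\pi)^n\le e^{9n/4}.
\]
Thus $\E(-\Delta)_+\le3\sqrt n$. Adding~\eqref{eq:top} completes the proof.
\end{proof}

\subsection{The random quantizer}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
Let $Z=\{(Y_i,T_i)\}$ be a Poisson process with intensity $P_Y\otimes dt$, $t>0$. The encoder selects the index $i^*$ that minimizes $T_ie^{-\iota(X,Y_i)}$, and $f_Z(X)=Y_{i^*}$. Given $X=x$, the points $(Y_i,T_ie^{-\iota(x,Y_i)})$ with finite second coordinate form a Poisson process with intensity $P_{Y|X=x}\otimes dt$. Hence $(X,Y_{i^*},\log T_{i^*})$ has the law of $(X,Y,\iota(X,Y)+\log\xi)$.

Put $r_i=w(\log T_i\mid Y_i)/T_i$ and $\Sigma=\sum_ir_i$. Campbell's formula gives $\E\Sigma=1$. Given $Z$, the numbers $r_i/\Sigma$ form a probability vector, so
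\[
H(f_Z(X)\mid Z)\le H(i^*\mid Z)\le\E[-\log(r_{i^*}/\Sigma)]\le\E[-\log r_{i^*}]+\log\E\Sigma.
\]
Since $\E\log T_{i^*}=I(X;Y)-\gamma$, this is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: upper bound]
Let $X$ be bounded, and put $\Delta'=\Delta-\log\xi$. Given a density $v$ on $\R$, apply Lemma~\ref{lem:code} to the optimal channel with $w(t\mid y)=v(\psi(y)-t)$. Some realization of $Z$ costs no more than the average, so
\begin{equation}\label{eq:cross}
Q(X)-J(X)\le\E[-\log v(\Delta')]-\gamma.
\end{equation}
Choose
\[
v_n(t)=\frac{\exp\bigl(-n^{-3/4}\dist(t,[0,n/2])\bigr)}{n/2+2n^{3/4}}.
\]
Proposition~\ref{prop:window} and $\E|\log\xi|\le2$ give $\E\dist(\Delta',[0,n/2])\le7\sqrt n$. Hence
\begin{equation}\label{eq:vn}
\E[-\log v_n(\Delta')]\le\log(n/2)+4n^{-1/4}+7n^{-1/4}.
\end{equation}
Lemma~\ref{lem:price} now gives the bound on $\cL_n$.
\end{proof}

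\begin{proof}[Proof of Proposition~\ref{prop:nec}]
The variable $\Delta'$ has finite variance and a bounded density $p_n$, so its differential entropy is finite. Taking $v=p_n$ in~\eqref{eq:cross} shows that this entropy is at least $\log(n/2)-o(1)$. By~\eqref{eq:vn}, the relative entropy of $p_n$ with respect to $v_n$ tends to zero. By Pinsker's inequality, so does their total variation distance. After scaling by $2/n$, the law $v_n$ tends to the uniform law on $[0,1]$, and the term $\log\xi$ vanishes.
\end{proof}

\section{Appendix: Construction of the Least Favorable Source}

\subsection{Covering inequalities}

Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and let $\bar\Phi=1-\Phi$. We use the theorem of \citet{prekopa} that marginals, and hence convolutions, of log-concave functions are log-concave.

\begin{lem}\label{lem:half}
For every $\varepsilon>0$ there is $c(\varepsilon)>0$ such that, in any dimension $d\ge2$, for any unit vectors $e_1,\dots,e_N$ and numbers $c_i\ge c(\varepsilon)$,
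\[
\Pr\bigl(\ip G{e_i}\le c_i\text{ for all }i\bigr)\ge\exp\Bigl(-(1+\varepsilon)\sum_i\bar\Phi(c_i)\Bigr).
\]
\end{lem}

\begin{proof}
Put $a(z)=(1+\varepsilon)\phi(z)$. Since $za(z)\to0$ as $z\to\infty$, we can choose $c(\varepsilon)>0$ so that
\begin{equation}\label{eq:tilt}
\frac{\phi(z-a(z))}{\Phi(z-a(z))}<a(z)\qquad\text{for all }z\ge c(\varepsilon).
\end{equation}
After deleting redundant constraints, we may assume that the $e_i$ are distinct. For $z\in\prod_i[c_i,\infty]$, let $C(z)=\{x:\ip x{e_i}\le z_i\text{ for all }i\}$ and
\[
\Psi(z)=\log\Pr(G\in C(z))+(1+\varepsilon)\sum_i\bar\Phi(z_i).
\]
This continuous function attains its minimum on the compact product, at some $z$. If every $z_i$ is infinite, the minimum is zero and the lemma follows. Suppose otherwise, and discard the infinite coordinates.

Let $h_i$ be the density of $\ip G{e_i}$ given $G\in C(z)$, computed from the sections of $C(z)$. It is supported on $(-\infty,z_i]$, and $h_i/\phi$ is log-concave by Pr\'ekopa's theorem. The bounding hyperplanes are distinct, so the derivative of $\log\Pr(G\in C(z))$ in $z_i$ is $h_i(z_i)$. Raising $z_i$ is feasible, and minimality therefore gives $h_i(z_i)\ge a(z_i)>0$.

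By the divergence theorem, the barycenter $\bar x=\E[G\mid G\in C(z)]$ equals $-\sum_ih_i(z_i)e_i$. Hence $\sum_ih_i(z_i)\ip{\bar x}{e_i}=-|\bar x|^2\le0$. There is thus an index $i$ for which the mean $\ip{\bar x}{e_i}$ of $h_i$ is nonpositive.

For this $i$, put $a=a(z_i)$, and consider the density $h(s)=\phi(s-a)/\Phi(z_i-a)$ on $(-\infty,z_i]$. By~\eqref{eq:tilt}, its mean $a-h(z_i)$ is positive, and $h(z_i)<h_i(z_i)$. The ratio $h_i/h$ is log-concave, so $\{h_i>h\}$ is an interval with right endpoint $z_i$. Its left endpoint $s_0$ is finite because both functions integrate to one. Then $(s-s_0)(h_i(s)-h(s))\ge0$ for all $s$. Integrating shows that the mean of $h_i$ is at least that of $h$, a contradiction.
\end{proof}

\begin{lem}\label{lem:balls}
There is a sequence $\varepsilon_d\to0$ with the following property. If countably many balls $B_i\subset\R^d$ have radii in $[\sqrt d/2,2\sqrt d]$ and total volume $\tau M^d$, then
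\[
\Pr\Bigl(V_d\in\bigcup_iB_i\Bigr)\le1-e^{-\tau}+\varepsilon_d(1+\tau).
\]
\end{lem}

\begin{proof}
It suffices to treat finite families. All error terms below depend only on $d$. Write $V=V_d$, and let $B_i$ have center $y_i$ and radius $r_i$. Put $\sigma=d^{-3/8}$ and $\eta=d^{-1/8}$, and take $G$ independent of $V$.

The laws of $V$ and $V+\sigma G$ differ by at most $d\sigma/M=o(1)$ in total variation. By Chebyshev's inequality, $\sigma^2|G|^2\ge\sigma^2d-\eta$ except with probability $2d^{-1/4}$. When this inequality holds, $V+\sigma G\in B_i$ implies the event
\[
A_i=\Bigl\{\Bigl\langle G,\frac{y_i-V}{|y_i-V|}\Bigr\rangle\ge c_i(V)\Bigr\},\qquad
c_i(v)=\frac{|v-y_i|^2+\sigma^2d-\eta-r_i^2}{2\sigma|v-y_i|}.
\]
So $\Pr(V\in\bigcup_iB_i)\le\Pr(\bigcup_iA_i)+o(1)$.

Fix $i$, and write $r=r_i$ and $\lambda=\sigma d/r\in[d^{1/8}/2,2d^{1/8}]$. If $c_i(v)\le z$, then $(|v-y_i|-\sigma z)^2\le r^2+\eta-\sigma^2d+\sigma^2z^2$, and hence
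\[
|v-y_i|\le r+\sigma z+\frac{\eta-\sigma^2d+\sigma^2z^2}{2r}.
\]
Using $(1+t)_+^d\le e^{dt}$, we obtain, for every real $z$,
\begin{equation}\label{eq:vol}
\vol\{v:c_i(v)\le z\}\le\vol(B_i)\exp\Bigl(\lambda z-\frac{\lambda^2}2+\frac{\lambda^2z^2}{2d}+2\eta\Bigr).
\end{equation}
We use this twice, noting that $\lambda^4/d\to0$. At $z_*=d^{1/8}/8\le\lambda/4$, the exponent tends to $-\infty$. Summing over $i$ gives $\Pr(\min_ic_i(V)\le z_*)\le o(1)\tau$. Integrating~\eqref{eq:vol} against $\phi(z)\,dz$ instead gives
\[
\int\bar\Phi(c_i(v))\,dv\le\vol(B_i)\,e^{2\eta}\int e^{\lambda^2(z+\lambda)^2/(2d)}\phi(z)\,dz\le(1+o(1))\vol(B_i).
\]
Thus $\E\sum_i\bar\Phi(c_i(V))\le(1+o(1))\tau$.

Condition on $V$, and apply Lemma~\ref{lem:half} on the event $\min_ic_i(V)>z_*$. Since $z_*\to\infty$, Jensen's inequality gives
\[
\Pr(\text{no }A_i\text{ occurs})\ge\E\exp\Bigl(-(1+o(1))\sum_i\bar\Phi(c_i(V))\Bigr)-o(1)\tau\ge e^{-(1+o(1))\tau}-o(1)\tau.
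\]
The right side is at least $e^{-\tau}-o(1)\tau$.
\end{proof}

\subsection{The converse}

Stirling's bound gives $g_d(td/2)\le(\pi d)^{-1/2}(te^{1-t})^{d/2}$ for $t>0$. Thus $g_d$ is a unimodal probability density with
\begin{equation}\label{eq:g}
\max g_d\le(\pi d)^{-1/2},\qquad g_d(a)\le e^{-d/4}\ \text{ for }a\notin[d/8,2d].
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:conv}]
Take a quantizer $f$ of finite cost. Let its reproduction points be $(v_i,y_i)$, used with probabilities $p_i>0$, and let $i(X)$ be the selected index. Define
\[
U=-\log p_{i(X)}+\tfrac12|X-f(X)|^2-b_0-b(X')-\log\Lambda.
\]
We must show that $\E U\ge-\gamma-o(1)$, uniformly in $f$.

Fix $s\in\R$. If $X'=x$ and $U\le s$, then $V_d$ lies in one of the balls $B_i(x)=\{v:|v-v_i|^2/2\le a_i(x)\}$, where
\[
a_i(x)=s+\log(\Lambda p_i)+b_0+b(x)-\tfrac12|x-y_i|^2.
\]
The formula for the volume of a ball gives
\[
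M^{-d}\vol B_i(x)=e^{a_i(x)-b_0}g_d(a_i(x))=e^s\Lambda p_i\,g_d(a_i(x))\,K(x-y_i)e^{b(x)}.
\]
Integrate over $x$ and sum over $i$. By~\eqref{eq:flat}, the expected total volume is at most $e^sM^d$. In particular,
\begin{equation}\label{eq:tail}
\Pr(U\le s)\le e^s.
\end{equation}
By~\eqref{eq:g} and the bound on the mass of $m_y$, the balls with radii outside $[\sqrt d/2,2\sqrt d]$ have expected total volume at most $2d^2e^{s-d/4}M^d$. Apply Lemma~\ref{lem:balls} to the other balls, conditionally on $X'$. Since $1-e^{-\tau}$ is increasing and concave,
\begin{equation}\label{eq:gumbel}
\Pr(U\le s)\le1-\exp(-e^s)+\varepsilon_d(1+e^s)+2d^2e^{s-d/4}.
\end{equation}
For fixed $t>0$, use~\eqref{eq:gumbel} on $[-t,t]$ and~\eqref{eq:tail} below $-t$. This gives
\[
\E U\ge\int_0^t\exp(-e^s)\,ds-\int_{-t}^0\bigl(1-\exp(-e^s)\bigr)\,ds-e^{-t}-o(1).
\]
Let $d\to\infty$ and then $t\to\infty$. The right side tends to $\E\log\xi=-\gamma$.

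For the last claim, let $q$ be uniform on $[-d,M+d]^d$. On $[0,M]^d$,
\[
u_q\ge(2\pi)^{d/2}\Pr(|G|\le d)\,(M+2d)^{-d}=e^{-b_0-o(1)},
\]
and \eqref{eq:dual} gives $J(V_d)\le b_0+o(1)$.
\end{proof}

\subsection{The blocks}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Let $M=d^4$, $C^+=[0,M]^d$, and $C=[d,M-d]^d$. Define $\nu$ by $e^\nu=\theta M^d(2\pi)^{-d/2}$, and let $N=\lceil e^\nu\rceil\le(1+1/d)e^\nu$. Draw $Z_1,\dots,Z_N$ independently and uniformly from $C^+$. With $\kappa=e^{-d/200}$, put
\[
F(y)=\sum_{l=1}^N\min\{K(y-Z_l),\kappa\}.
\]
The truncation affects only points closer than $\sqrt d/10$ to $y$.

We first show that $F$ is nearly constant. For every $y$, $\E F(y)\le\theta(1+1/d)$. For $y\in C$, Chebyshev's inequality gives
\[
\E F(y)\ge\theta\Pr\bigl(\sqrt d/10\le|G|\le d\bigr)\ge\theta(1-3/d).
\]
The summands are independent, lie in $[0,\kappa]$, and have total variance at most $2\kappa\theta$. By Bernstein's inequality,
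\[
\Pr\bigl(|F(y)-\E F(y)|>\theta/d\bigr)\le2\exp\Bigl(-\frac{\theta}{5\kappa d^2}\Bigr)\le2\exp\Bigl(-\frac{e^{d/200}}{5d^{10}}\Bigr).
\]
The function $F$ is $N$-Lipschitz, and both cubes have $\theta/(dN)$-nets of cardinality $\exp(O(d^2\log d))$. A union bound shows that, with probability tending to one,
\begin{equation}\label{eq:F}
F\le2\theta\ \text{ on }C^+,\qquad F\ge\theta(1-5/d)\ \text{ on }C.
\end{equation}
Projection onto $C^+$ weakly raises $F$, so the upper bound then holds on all of $\R^d$.

Call $Z_l$ \emph{crowded} if another sample point lies within distance $\sqrt d/5$ of it. A ball of radius $r$ has volume at most $(2\pi er^2/d)^{d/2}$. Each point is therefore crowded with probability at most $2(e/25)^{d/2}$. By Markov's inequality, we can fix a sample that satisfies~\eqref{eq:F} and has at most $N/d$ crowded points. Let $S$ consist of the uncrowded points, and let
\[
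P_X=\tfrac12\,\mathrm{Unif}(S)+\tfrac12\,\mathrm{Unif}(C).
\]

For (i), let $q$ be uniform on all $N$ sample points. Then $u_q\ge1/N$ on $S$ and $u_q\ge\theta(1-5/d)/N$ on $C$. Hence $-\log u_q\le b+8/d$ on the support of $X$, and \eqref{eq:dual} applies.

For (ii), the measure $e^bP_X$ gives each point of $S$ the mass $e^\nu/(2|S|)\le\frac12(1-1/d)^{-1}$. Its density on $C$ is $\frac12(2\pi)^{-d/2}(1-2d^{-3})^{-d}$. Both correction factors are at most $e^{2/d}$.

For (iii), the points of $S$ are more than $\sqrt d/5$ apart. Every $s\ne s(y)$ is therefore at distance at least $\sqrt d/10$ from $y$, and the sum is at most $F(y)\le2\theta$.
\end{proof}

\subsection{Combining the blocks}

\begin{proof}[Proof of Theorem~\ref{thm:main}: lower bound]
Let $n$ be large. Choose $k$ with $n^{3/4}/4<2^k\le n^{3/4}/2$, and let $m$ be the largest even integer with $2^km\le n-n^{3/4}$. Then
\[
n^{1/4}\le m\le4n^{1/4},\qquad 2^km\ge n-2n^{3/4},\qquad d:=n-(2^k-1)m\ge n^{3/4}.
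\]
Put $\theta=n^{-2}$ and $\zeta=-\log\theta$. For $j=1,\dots,k$, apply Lemma~\ref{lem:block} in dimension $d_j=2^{j-1}m$ to obtain $X_j$, $\nu_j$, and $b_j$. This is allowed because $\theta\ge d_j^{-8}$. Take $V_d,X_1,\dots,X_k$ independent, and set
\[
X'=(X_1,\dots,X_k),\qquad X=(V_d,X')\in\R^n,\qquad b(x)=\sum_{j=1}^kb_j(x_j).
\]
Using product measures in~\eqref{eq:dual}, together with $\sum_j1/d_j\le2/m$, gives
\begin{equation}\label{eq:Jup}
J(X)\le b_0+\E b(X')+o(1).
\end{equation}

We verify the hypotheses of Lemma~\ref{lem:conv}. Fix $y=(y_1,\dots,y_k)$. The measure $m_y$ is the product of the measures $K(x_j-y_j)e^{b_j(x_j)}P_{X_j}(dx_j)$. Consider the image of the $j$th factor under
\[
t_j(x_j)=\tfrac12|x_j-y_j|^2-b_j(x_j)+\nu_j.
\]
We bound this image by property (ii), setting aside the factor $e^{2/d_j}$. The continuous part contributes one half of the law of $\Gamma_j-\zeta$, where $\Gamma_j$ has the gamma distribution with shape $d_j/2$ and scale one. If the atom $s$ nearest to $y_j$ has $K(s-y_j)\ge\theta$, it contributes mass at most one half at a point $a_j\in[0,\zeta]$. Otherwise set $a_j=0$ and count $s$ among the remaining atoms. By (iii), the remaining atoms contribute mass at most $2\theta$. The image is thus at most $e^{2/d_j}(\pi_j+\rho_j)$, where $\rho_j$ is a measure of mass at most $2\theta$ and
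\[
\pi_j=\tfrac12\delta_{a_j}+\tfrac12\mathrm{Law}(\Gamma_j-\zeta).
\]
In particular, $m_y$ has mass at most $e^{4/m}(1+2\theta)^k\le2$. Let $T$ have law $\pi_1*\dots*\pi_k$. Since $g_d\le1$, the left side of~\eqref{eq:flat} is at most
\begin{equation}\label{eq:red}
e^{4/m}\Bigl[\sup_a\E g_d(a-T)+(1+2\theta)^k-1\Bigr].
\end{equation}

We can couple $T$ to lie within $k\zeta$ of $T'=\sum_j\beta_j\Gamma_j$, where the $\beta_j$ are fair bits and all these variables are independent. The integer $I=\sum_j2^{j-1}\beta_j$ is uniform on $\{0,\dots,2^k-1\}$. Hence $T'$ has the law of arrival number $Im/2$ in an independent unit-rate Poisson process, with arrival zero at time zero. An interval containing $N$ arrivals contains at most $2N/m+2$ of these $2^k$ special times. An interval of length $h$ contains at most $h$ arrivals on average. Consequently, for every interval $B$ of length $h$,
\[
\Pr(T\in B)\le\frac2{2^km}\,(h+2k\zeta+m).
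\]
The superlevel sets of $g_d$ are intervals whose lengths integrate to one. Integrating over these sets and using~\eqref{eq:g} gives
\[
\E g_d(a-T)\le\frac2{2^km}\Bigl(1+\frac{2k\zeta+m}{\sqrt{\pi d}}\Bigr)=\frac2n\bigl(1+O(n^{-1/8})\bigr).
\]
Also $(1+2\theta)^k-1=O(n^{-2}\log n)$. So \eqref{eq:red} is at most $(2+o(1))/n$, uniformly in $y$.

Condition~\eqref{eq:flat} therefore holds with some $\Lambda=(1-o(1))n/2\le d^2$. Lemma~\ref{lem:conv} and~\eqref{eq:Jup} give $Q(X)-J(X)\ge\log(n/2)-\gamma-o(1)$. Lemma~\ref{lem:price} completes the proof.
\end{proof}

\section{Appendix: Log-Concave Sources}

We use the variance inequality of \citet[Theorem 4.1]{bl}. If $e^{-W}$ is a probability density on $\R^n$, with $W\in C^2$ and $\nabla^2W$ positive definite, then every $f\in C^1$ of finite variance under this density satisfies
\[
\Var f\le\int\ip{(\nabla^2W)^{-1}\nabla f}{\nabla f}\,e^{-W}.
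\]

\begin{proof}[Proof of Lemma~\ref{lem:var}]
The function $A(x)=\log\int e^{\ip x{a(y)}}\omega(dy)$ is smooth on $\R^n$. Its gradient and its Hessian $C(x)$ are the mean and covariance of $a(Y)$ under $P_{Y|X=x}$. Up to a function of $y$ alone, $\iota(x,y)$ equals $f_y(x)=\ip x{a(y)}-A(x)$.

The density of $P_{Y|X=x}$ with respect to $\omega$ lies between $e^{-\beta|x|}$ and $e^{\beta|x|}$, where $\beta=2\sup|a|$. Hence $e^{-\beta|x|}C(0)\preceq C(x)\preceq e^{\beta|x|}C(0)$. The matrices $C(x)$ therefore have a common range. For $\omega$-almost every $y$, this range contains $\nabla f_y(x)=a(y)-\nabla A(x)$ for all $x$. The pseudoinverse $C(x)^\dagger$ is continuous and grows at most exponentially.

Fix such a $y$. Let $p_\varepsilon$ be the density of $X+\sqrt\varepsilon\,G$, which is smooth, positive, and log-concave. The probability density proportional to $p_\varepsilon(x)e^{f_y(x)-\varepsilon|x|^2/2}$ has $\nabla^2W\succeq C(x)+\varepsilon I$. Under this density, the Brascamp--Lieb inequality bounds the variance of $f_y$ by the mean of $\ip{C^\dagger\nabla f_y}{\nabla f_y}$.

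All the integrands are continuous and grow at most exponentially, and $X$ is bounded. We may therefore let $\varepsilon\to0$ by dominated convergence. The limiting law is that of $X$ given $Y=y$, so
\[
\Var\bigl(\iota(X,Y)\mid Y=y\bigr)\le\E\bigl[\ip{C(X)^\dagger\nabla f_y(X)}{\nabla f_y(X)}\mid Y=y\bigr].
\]
Average over $Y$, and then condition on $X$ instead. Given $X$, the vector $\nabla f_Y(X)$ has mean zero and covariance $C(X)$. Thus
\[
\E\Var\bigl(\iota(X,Y)\mid Y\bigr)\le\E\operatorname{tr}\bigl(C(X)^\dagger C(X)\bigr)\le n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
Consider any channel as in Lemma~\ref{lem:var}. In Lemma~\ref{lem:code}, let $w(\cdot\mid y)$ be normal with mean $\E[\iota\mid Y=y]-\gamma$ and variance $n+\pi^2/6$. As in the variance bound of \citet{li}, this gives
\begin{equation}\label{eq:sim}
H(f_Z(X)\mid Z)\le I(X;Y)+\ell_n,\qquad \ell_n=\tfrac12\log\bigl(2\pi e(n+\pi^2/6)\bigr)-\gamma.
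\end{equation}
The optimal channel of Lemma~\ref{lem:kkt} has the required form, with $\cY$ the support of $q$, $a(y)=y$, and $\omega(dy)\propto K(y)q(dy)$. Hence $Q(X)-J(X)\le\ell_n$ for bounded log-concave sources. Lemma~\ref{lem:price} gives the upper bound.

For the lower bound, apply Lemma~\ref{lem:conv} with $d=n$, with $X'$ of dimension zero, and with $b=0$. By~\eqref{eq:g}, condition~\eqref{eq:flat} holds with $\Lambda=\sqrt{\pi n}$. Therefore $Q(V_n)-J(V_n)\ge\frac12\log(\pi n)-\gamma-o(1)$, and $V_n$ is log-concave.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:affine}]
Adding a constant, we may assume that $c\ge0$. Fix $\lambda>0$. As in~\eqref{eq:dual},
\[
\inf_Y\bigl\{I(X;Y)+\lambda\E c(X,Y)\bigr\}=\inf_q\E\Bigl[-\log\int e^{-\lambda c(X,y)}q(dy)\Bigr].
\]
For each $q$, the channel proportional to $e^{-\lambda c(x,y)}q(dy)$ costs at most the expectation on the right. This channel has the form required by Lemma~\ref{lem:var}, with statistic $\lambda a$. Applying~\eqref{eq:sim} and taking the infimum over $q$ yields~\eqref{eq:lag} with $\ell=\ell_n$.

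The pairs $(a(y),c_2(y))$ form a bounded subset of $\R^{n+1}$. Finite nets of this set give finite quantizers whose distortion approaches $\E\inf_yc(X,y)$. Above this level, $\widehat R_X$ is therefore finite and convex, and the subgradient argument following~\eqref{eq:lag} applies.
\end{proof}

\end{document}
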